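\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\E{\mathbb{E}}
\def\HH{\mathbb{H}}
\def\eps{\varepsilon}
\def\cc{\mathbf{c}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\osc}{osc}

\title{Random fractal scaling limits for supercritical Laplacian growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the planar aggregation model ALE$(0,\eta)$ in the supercritical range $\eta>1$, where growth strongly favours regions of high harmonic measure. Simulations have long suggested that supercritical clusters can be random on large scales, but the scaling limits identified so far in this range are deterministic up to a rotation.

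We give an explicit particle shape for which, for every $\eta>1$, the cluster converges in the small-particle limit to a Schramm--Loewner evolution SLE$_{\kappa(\eta)}$ with $0<\kappa(\eta)<4$. The dimension of the limiting curve tends to $1$ as $\eta\to\infty$ but exceeds $1$ for every finite $\eta$, so this model has no transition to one-dimensional growth. The regularisation parameter is a power of the particle size. For large $\eta$ the particle can be a convex pentagon and the power can be arbitrarily close to $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Conformal aggregation}

In the dielectric breakdown model \cite{NPW}, which includes diffusion-limited aggregation \cite{WS}, a cluster grows at a rate given by a power of harmonic measure. Hastings and Levitov \cite{HL} showed how to formulate such growth without a lattice, by composing one conformal map for each particle. We will use particles obtained by shrinking a fixed shape in the upper half-plane $\HH$.

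\begin{definition}
A \emph{shape} is a bounded, non-empty, relatively closed set $P\subset\HH$, symmetric about the imaginary axis, such that $\HH\setminus P$ is a simply connected domain. We write $F\colon\HH\to\HH\setminus P$ for the conformal map with
\[
F(z)=z-b/z+O(|z|^{-2})\quad\text{as }z\to\infty,
\]
where $b>0$, and we require $F$ to extend continuously to $\R$.
\end{definition}

Let $\Delta=\{|w|>1\}\cup\{\infty\}$. For small $\delta>0$, the \emph{particle} $P_\delta\subset\Delta$ is the image of $P$ under the M\"obius map $z\mapsto(1-i\delta z)/(1+i\delta z)$. Let $f\colon\Delta\to\Delta\setminus P_\delta$ be the conformal map with $f(w)=e^{\cc}w+O(1)$ near $\infty$, where $\cc>0$ is the \emph{capacity}. We will see that $\cc\sim2b\delta^2$, and we refer to the limits $\cc\to0$ and $\delta\to0$ interchangeably.

\begin{definition}
For angles $(\theta_n)_{n\ge1}$, set $f_n(w)=e^{i\theta_n}f(e^{-i\theta_n}w)$ and $\Phi_n=f_1\circ\dots\circ f_n$. The \emph{cluster} $K_n$ is the complement of $\Phi_n(\Delta)$.
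\end{definition}

\subsection{Aggregate Loewner evolution}

The following model was introduced for slit particles by Sola, Turner and Viklund \cite{STV}, and for general particles by Norris, Silvestri and Turner \cite{NST1}.

\begin{definition}
Let $\eta\in\R$ and $\sigma>0$. In the \emph{aggregate Loewner evolution} ALE$(0,\eta)$, the angle $\theta_{n+1}$ has conditional density
\[
h_{n+1}(\theta)\propto|\Phi_n'(e^{\sigma+i\theta})|^{-\eta},\qquad\theta\in(\theta_n-\pi,\theta_n+\pi],
\]
given $\theta_1,\dots,\theta_n$. We rotate the cluster so that $\theta_1=0$.
\end{definition}

In the more general ALE$(\alpha,\eta)$ the capacity of each particle is also multiplied by $|\Phi_n'|^{-\alpha}$. The case $\eta=0$ is the regularised Hastings--Levitov model, and $\alpha=2$ corresponds to dielectric breakdown. If $\alpha+\eta\le1$ and $\sigma$ decays slowly enough, the cluster converges to a disc \cite{NST1,NST2}. Much less is known above this threshold, and two questions stand out.

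The first is whether the scaling limit can be \emph{random}. This was observed numerically in \cite{HL}; see also \cite{JST}. For $\eta>1$, however, the existing theorems give deterministic limits. With slit particles and $\sigma\le\cc^\gamma$, for $\gamma$ above a threshold which is at least $5/4$, the limit is a straight line \cite{STV}. If the initial cluster has several arms, Higgs \cite{Higgs2} showed that the limit is the Laplacian path model of Carleson and Makarov \cite{CM}. A random limit is known in the opposite regime, where growth avoids harmonic measure: Higgs \cite{Higgs} proved convergence to SLE$_4$ for slit particles when $\eta<-2$ and $\sigma\le\cc^{2^{2^{1/\cc}}}$.

The second is whether the cluster must become \emph{one-dimensional} when $\eta$ is large. S\'anchez et al.\ \cite{San} suggested that dielectric breakdown clusters then behave like Laplacian random walks \cite{LEP}, which are expected to converge to SLE \cite{Has2,LawLRW}. Hastings \cite{Has1,Has2} argued instead that above a finite critical value ($\eta=3$ in our convention) they are non-fractal and their branches are straight. The simulations in \cite{MJB} indicate a dimension which reaches $1$ only as $\eta\to\infty$.

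\subsection{Our results}

We show that ALE$(0,\eta)$ can have a random limit of dimension greater than $1$ throughout the range $\eta>1$. Our particles have a broad base and three tips close together, of which the middle one is the most exposed.

\begin{definition}\label{def:trident}
Let $a\in(0,1]$, $M\ge2$ and $\eps>0$. A shape $P$ is an \emph{$(a,M,\eps)$-trident} if the following hold.
\begin{enumerate}
\item[(i)] $\{z\in\HH:|z|\le1/M\}\subseteq P\subseteq\{|z|\le M\}$. The set $\{t\in\R:\im F(t)>0\}$ is an interval $(-R,R)$ with $R>\eps$, and $|F'(z)|\to\infty$ as $z\to\pm R$.
\item[(ii)] For $j\in\{-1,0,1\}$, we have $|F'(z)|/|z-j\eps|^a\to\nu_j\in(0,\infty)$ as $z\to j\eps$. Outside any neighbourhood of these three points, $|F'|$ is bounded away from $0$.
\item[(iii)] $|F(\pm\eps)-F(0)|\le M\eps$, and $r:=\nu_1/\nu_0\ge1+1/M$.
\end{enumerate}
We call the points $F(j\eps)$ the \emph{tips}.
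\end{definition}

Section~\ref{sec:shapes} gives explicit tridents with $M$ fixed and $\eps$ arbitrarily small. One is a half-disc with three short prongs, for which $a=1$. Another is a convex pentagon. The shape, and in particular $\eps$, stays fixed as $\cc\to0$.

\begin{proposition}\label{prop:driver}
For every $M\ge2$ and $\chi\in(0,\frac1{20}]$ there are $\eps_0,A>0$ such that the following holds for every $(a,M,\eps)$-trident with $\eps\le\eps_0$. There is a continuous function $\kappa\colon(1/a,\infty)\to(0,4)$ with $\kappa(\eta)\to0$ as $\eta\to\infty$ and
\begin{equation}\label{eq:kappa}
e^{-A\eps\eta}\,\frac{4\eps^2}{b\,(2+r^\eta)}\le\kappa(\eta)\le e^{A\eps\eta}\,\frac{4\eps^2}{b\,(2+r^\eta)} .
\end{equation}
Fix $T>0$, $\eta>1/a$ and $\gamma$ such that
\begin{equation}\label{eq:gamma}
(2\gamma-1)(a\eta-1)>3+4\chi\eta,
\end{equation}
and suppose $0<\sigma\le\cc^\gamma$. Then as $\cc\to0$, the process $\xi^\cc_t=\theta_{\lfloor t/\cc\rfloor+1}$ converges in distribution in the Skorokhod space $D[0,T]$ to $\sqrt{\kappa(\eta)}\,B$, where $B$ is a standard Brownian motion.
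\end{proposition}

From this we obtain our main result.

\begin{theorem}\label{thm:main}
In the setting of Proposition~\ref{prop:driver}, let $N=\lfloor T/\cc\rfloor$. As $\cc\to0$, the $\mathrm{ALE}(0,\eta)$ cluster $K_N$ converges in distribution to the union of the closed unit disc and a radial $\mathrm{SLE}_{\kappa(\eta)}$ curve run to capacity $T$. The convergence holds in the Carath\'eodory topology and in the Hausdorff metric.
\end{theorem}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item[(a)] There is a single shape such that, for every $\eta>1$ and with $\sigma$ a suitable power of $\cc$, the scaling limit of $\mathrm{ALE}(0,\eta)$ is an $\mathrm{SLE}_{\kappa(\eta)}$ curve, of dimension $1+\kappa(\eta)/8>1$. Every sufficiently small $\kappa>0$ occurs for some $\eta$. The shape can be chosen arbitrarily close to the slit $(0,i]$ in the Hausdorff metric.
\item[(b)] For every $\gamma>1/2$ there is a convex pentagon such that, with $\sigma=\cc^\gamma$, the scaling limit is an $\mathrm{SLE}_{\kappa(\eta)}$ curve with $\kappa(\eta)>0$ for all sufficiently large $\eta$.
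\end{enumerate}
\end{corollary}

\begin{remark}
The straight-line limit of \cite{STV} is therefore not universal, and no finite $\eta$ makes ALE$(0,\eta)$ one-dimensional for all convex particles. The theorem does depend on the choice of shape, on $\alpha=0$, and on $\sigma$ being polynomially smaller than the particle size $\cc^{1/2}$. It does not decide the second question above for lattice dielectric breakdown, or for $\sigma\asymp\cc^{1/2}$, where side branches have to be taken into account.
\end{remark}

\subsection{Loewner's equation and the Schramm--Loewner evolution}\label{sec:sle}

It is convenient to define Loewner maps through the backward flow.

\begin{definition}
For a continuous function $\xi\colon[0,T]\to\R$ and $w\in\Delta$, set $\varphi_T(w)=w_T$, where
\begin{equation}\label{eq:loewner}
w_0=w,\qquad\frac{\mathrm d}{\mathrm dt}\log w_t=\frac{w_t+e^{i\xi_{T-t}}}{w_t-e^{i\xi_{T-t}}}.
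\end{equation}
If $\xi=\sqrt\kappa B$, the complement of $\varphi_T(\Delta)$ is the \emph{radial $\mathrm{SLE}_\kappa$ hull} of capacity $T$.
\end{definition}

For $0<\kappa\le4$ this hull is almost surely the closed unit disc with a simple curve attached \cite{RS}, and the curve has Hausdorff dimension $1+\kappa/8$ \cite{Bef}. These facts pass from chordal to radial SLE as in \cite[Chapter 6]{Law}.

\subsection{Structure of the paper}

We start from the idea of \cite{Higgs}. If a non-integrable singularity of $h_{n+1}$ confines each particle to a finite set of points on its predecessor, then the angles form a walk with steps of order $\cc^{1/2}$, and a diffusive limit for this walk gives an SLE. In \cite{Higgs} these points are the two sides of the base of a slit. We use tips instead, which creates two difficulties.

First, old tips are just as singular as new ones, and would compete with them as they do in \cite{Higgs2}. We prevent this geometrically: the base of each trident covers all three tips of the one before.

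Second, the two sides of a base are the same point of the plane, and in \cite{Higgs} the choice between them is asymptotically a fair coin toss. Our tips are distinct points, so their weights depend on the whole history, even in the limit. We can only bound the conditional mean of a step by a constant multiple of the step length. Most of the paper is spent showing that this bias averages out over long blocks of steps.

\begin{definition}
Let $D=1/\log(1/\delta)$, and let $1,e^{\pm i\beta}$ be the preimages under $f$ of the tips of $P_\delta$. The \emph{restricted process} is defined like ALE$(0,\eta)$, except that at each step $\theta_{n+1}-\theta_n$ is conditioned to lie within $2\delta D$ of $\{-\beta,0,\beta\}$. The \emph{block length} $m$ is the largest power of $2$ not exceeding $\delta^{-2+\chi}$.
\end{definition}

\begin{theorem}\label{thm:steps}
In the setting of Proposition~\ref{prop:driver}, the following hold as $\cc\to0$.
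\begin{enumerate}
\item[(a)] $\mathrm{ALE}(0,\eta)$ and the restricted process can be coupled so that their first $N+1$ angles agree with probability tending to $1$.
\item[(b)] For the restricted process, uniformly in $n$ and in $\theta_1,\dots,\theta_n$,
\begin{align*}
\big|\E[\theta_{n+m}-\theta_n\mid\theta_1,\dots,\theta_n]\big|&\le\delta m^{1/5},\\
\E[(\theta_{n+m}-\theta_n)^2\mid\theta_1,\dots,\theta_n]&=(\kappa(\eta)+o(1))\,\cc m,\\
\E\Big[\max_{k\le m}(\theta_{n+k}-\theta_n)^4\Bigm|\theta_1,\dots,\theta_n\Big]&=O(\cc^2m^2).
\end{align*}
\end{enumerate}
\end{theorem}

Section~\ref{sec:distortion} is deterministic. It shows that old steps have little influence, provided the more recent steps oscillate diffusively. Section~\ref{sec:tips} proves that small influences imply diffusive oscillation, and combines the two statements in an induction, which leads to (b). Section~\ref{sec:away} bounds the density away from the newest tips, which leads to (a). We assemble the proofs in Section~\ref{sec:proof} and construct the shapes in Section~\ref{sec:shapes}.

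\subsection{Table of notation}

\begin{description}
\item[$p$] The middle tip $F(0)$, which lies on the imaginary axis.
\item[$F_\delta$] The particle map $f$ in the coordinate $w=e^{-2i\delta z}$.
\item[$e_j,\ \pm R_\delta$] The preimages under $F_\delta$ of the tips and of the ends of the base.
\item[$s$] The regularisation in this coordinate, $s=\sigma/(2\delta)$.
\item[$G_x,\ \Psi_x$] The maps built from a word $x$ of rescaled steps; see Definition~\ref{def:words}.
\item[$Y(x),\ \rho(x)$] The height of $G_x(p)$, and the hyperbolic derivative of $G_x$ at $p$.
\item[$\Omega(y)$] The oscillation of a word $y$, summed over dyadic scales.
\item[$q_x$] The law of the next rescaled step of the restricted process.
\item[$U_l,\ V_l$] The first two moments of the sum of the next $l$ rescaled steps.
\item[$A$] A positive constant depending only on $M$ and $\chi$.
\item[$C$] A positive constant which may also depend on $P$, $\eta$, $\gamma$ and $T$.
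\end{description}

The constants may change from line to line. We always assume that $\eps$ is sufficiently small in terms of $M$ and $\chi$, and then that $\delta$ is sufficiently small in terms of all the fixed parameters. Terms written $o(1)$ tend to $0$ with $\delta$, uniformly in $\sigma\le\cc^\gamma$.

\section{Spatial distortion of points}\label{sec:distortion}

\subsection{One particle}

Condition (i) and standard estimates for half-plane hulls \cite[Section 3.4]{Law} give
\[
M^{-2}\le b\le M^2,\qquad|F(z)-z|\le3M,\qquad R\le4M,\qquad1/M\le\im p\le M.
\]
Let $F_\delta\colon\HH\to\HH$ be the lift of $f$ which preserves the imaginary axis and satisfies $f(e^{-2i\delta z})=e^{-2i\delta F_\delta(z)}$. It is injective, and it commutes with $z\mapsto z+\pi/\delta$ and with $z\mapsto-\bar z$. Put $T_\delta(z)=\delta^{-1}\tan(\delta z)$, and define $\lambda=1+O(\delta^2)$ by $F(i\lambda/\delta)=i/\delta$. On any fixed bounded set we then have
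\begin{equation}\label{eq:local}
F_\delta(z)=T_\delta^{-1}\big(F(\lambda T_\delta(z))\big)=F(z)+o(1),\qquad F_\delta'(z)=(1+o(1))\,F'(\lambda T_\delta(z)),
\end{equation}
uniformly up to the real axis. Set $e_j=T_\delta^{-1}(j\eps/\lambda)$ and $R_\delta=T_\delta^{-1}(R/\lambda)$, so that $e_j\to j\eps$, $R_\delta\to R$ and $\beta=2\delta e_1$.

The harmonic function $\im(F_\delta(z)-z)$ is bounded and periodic. The Poisson formula and symmetry therefore give
\begin{equation}\label{eq:rep}
F_\delta(z)=z+\int\delta\cot(\delta(t-z))\,\mu(\mathrm dt),\qquad
F_\delta'(z)=1+\int\frac{\delta^2\,\mu(\mathrm dt)}{\sin^2(\delta(t-z))},
\end{equation}
where $\mu(\mathrm dt)=\pi^{-1}\im F_\delta(t)\dd t$ on $[-R_\delta,R_\delta]$. The total mass $b_\delta$ of $\mu$ tends to $\pi^{-1}\int\im F(t)\dd t=b$. Letting $z\to i\infty$ shows that $\cc=2b_\delta\delta^2$. We will use \eqref{eq:rep} together with the identity
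\begin{equation}\label{eq:cot}
\cot(u-iv)=\frac{\sin u\cos u+i\sinh v\cosh v}{\sin^2u+\sinh^2v}.
\end{equation}

\begin{lemma}\label{lem:one}
There is $d>0$, depending only on $P$, such that for $z\in\HH$ with $|\re z|\le\pi/(2\delta)$:
\begin{enumerate}
\item[(a)] $|F_\delta(z)-z|\le A$ and $0\le\im F_\delta(z)-\im z\le b_\delta(\delta+1/\im z)$;
\item[(b)] $\re F_\delta(z)\le\re z$ if $R_\delta\le\re z\le\pi/(2\delta)-R_\delta$;
\item[(c)] $|F_\delta'(z)|\ge d\min(1,\min_j|z-e_j|^a)$;
\item[(d)] $|F_\delta'(z)|\ge1$ if $\im F_\delta(z)<d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) follows from \eqref{eq:local} if $|z|\le R+2$, and from \eqref{eq:rep} otherwise. The rest of (a), and (b), follow from \eqref{eq:rep}, \eqref{eq:cot} and $\coth v\le1+1/v$. If $|z|$ exceeds a large constant then $|F_\delta'(z)-1|\le1/2$ by \eqref{eq:rep}. On the remaining bounded set, (c) follows from \eqref{eq:local} and condition (ii).

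For (d), choose $d_1\in(0,1)$ so that $|F'|\ge2$ within distance $4d_1$ of $\pm R$. On the set where $|\re z|\le R_\delta-d_1$ and $0\le\im z\le d_1$, the function $\im F_\delta$ has a positive lower bound independent of $\delta$, by (i) and \eqref{eq:local}. Take $d$ smaller than this bound and smaller than $d_1$. If $\im F_\delta(z)<d$, it follows that $\im z<d_1$ and $|\re z|>R_\delta-d_1$.

If also $|\re z|\le R_\delta+d_1$, then $|F_\delta'(z)|\ge1$ by \eqref{eq:local}. Otherwise, for $t\in[-R_\delta,R_\delta]$ write $\delta(t-z)=u-iv$. The distance from $u$ to $\pi\Z$ is at least $v$. Since $\cos t\cosh t\le1$ on $[0,\pi/2]$, we get
\[
\re\sin^2(u-iv)=\tfrac12(1-\cos2u\cosh2v)\ge0.
\]
Hence $\re F_\delta'(z)\ge1$ by \eqref{eq:rep}.
\end{proof}

\subsection{The influence of old particles}

\begin{definition}\label{def:words}
A \emph{word} is a finite, possibly empty, sequence of letters in $[-2,2]$, and $xy$ is the concatenation of $x$ and $y$. For a letter $u$ put $g_u(z)=F_\delta(z+\eps u)$. For $x=u_1\cdots u_n$ put
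\[
G_x=g_{u_1}\circ\dots\circ g_{u_n},\qquad\Psi_x=(2\delta)^{-1}e^{-2i\delta G_x},
\]
\[
Y(x)=\im G_x(p),\qquad\rho(x)=\frac{|G_x'(p)|\im p}{Y(x)},\qquad L_x(\zeta)=\log\left|\frac{\Psi_x'(\zeta)}{\Psi_x'(p)}\right|.
\]
\end{definition}

If $\theta_{k+1}-\theta_k=-2\delta\eps u_k$ for $1\le k\le n$, then
\begin{equation}\label{eq:Phi}
\Phi_{n+1}(e^{i\theta_{n+1}-2i\delta z})=2\delta\,\Psi_x(F_\delta(z)).
\end{equation}
The Schwarz--Pick lemma gives $\rho(xy)\le\rho(y)\le1$. By Lemma~\ref{lem:one}(a), applied separately to the steps starting below and above height $\sqrt n$, a word $x$ of length $n$ satisfies
\begin{equation}\label{eq:height}
\im z\le\im G_x(z)\le\im z+A(\sqrt n+\delta n).
\end{equation}
In particular $\delta Y(y)=o(1)$, uniformly over words $y$ of length at most $m$.

\begin{lemma}\label{lem:influence}
Let $x,x'$ be any words, let $u,u'$ be letters, and let $y$ have length at most $m$. If $|\zeta-p|\le2M\eps$, then
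\begin{align}
|L_x(\zeta)|&\le A|\zeta-p|,\label{eq:inf0}\\
|L_{xy}(\zeta)-L_{x'y}(\zeta)|&\le A|\zeta-p|\,\rho(y),\label{eq:inf1}\\
|L_{xuy}(\zeta)-L_{xu'y}(\zeta)|&\le A|\zeta-p|\,\eps|u-u'|\,\rho(y)/Y(y).\label{eq:inf2}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi$ be $\Psi_x$ or $\Psi_x\circ F_\delta$. It is injective on each disc in $\HH$ of diameter less than $\pi/\delta$. Koebe's distortion theorem \cite[Chapter 1]{Pom} and Cauchy's estimate give
\begin{equation}\label{eq:koebe}
|(\log\psi')'(z)|\le\frac{A}{\im z},\qquad|(\log\psi')''(z)|\le\frac A{(\im z)^2}\qquad\text{for }\im z\le\frac1{2\delta}.
\end{equation}
This proves \eqref{eq:inf0}. Koebe's theorem applied to $G_y$ gives
\begin{equation}\label{eq:close}
|G_y(\zeta)-G_y(p)|\le A|\zeta-p|\,\rho(y)Y(y)\le Y(y)/2.
\end{equation}
By the chain rule,
\[
L_{xy}(\zeta)=\log\left|\frac{G_y'(\zeta)}{G_y'(p)}\right|+\log\left|\frac{\Psi_x'(G_y(\zeta))}{\Psi_x'(G_y(p))}\right|.
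\]
The first term does not depend on $x$. By \eqref{eq:koebe} and \eqref{eq:close} the second has modulus at most $A|\zeta-p|\rho(y)$, which proves \eqref{eq:inf1}.

Finally, $\Psi_{xu}(z)=\psi(z+\eps u)$ with $\psi=\Psi_x\circ F_\delta$. The left side of \eqref{eq:inf2} is thus a second difference of $\re\log\psi'$, with increments $G_y(\zeta)-G_y(p)$ and $\eps(u-u')$, taken at heights at least $Y(y)/2$. The second bound in \eqref{eq:koebe} and \eqref{eq:close} give the result.
\end{proof}

\subsection{Contraction along a diffusive word}

For a word of $k$ zeros, we expect $Y$ to be about $k^{1/2}$ and $\rho$ to be about $k^{-1}$, which would make the influences in \eqref{eq:inf2} summable in $k$. We now bound the loss caused by oscillation of the word, using a discrete version of the backward Loewner flow (compare \cite{RS,STV}).

Write a word of length $k$ as $y=y_k\cdots y_1$, so that $y_1$ is its most recent letter. Let $J=\lfloor\log_2(k+1)\rfloor$, and for $0\le j<J$ let $\mathcal B_j=\{2^j,\dots,2^{j+1}-1\}$. Define
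\[
\omega_j=2^{-j/2}\max_{i\le i'\text{ in }\mathcal B_j}|y_i+\dots+y_{i'}|,\qquad\Omega(y)=\sum_{j<J}\omega_j.
\]

\begin{proposition}\label{prop:contraction}
Every word $y$ of length $k\le m$ satisfies
\[
\rho(y)\le A(1+k)^{-1+\chi}e^{A\eps\Omega(y)},\qquad\frac1{Y(y)}\le A(1+k)^{-1/2+\chi}e^{A\eps\Omega(y)}.
\]
\end{proposition}

\begin{proof}
Let $Z_0=p$, $z_i=Z_{i-1}+\eps y_i$, $Z_i=F_\delta(z_i)$ and $Y_i=\im Z_i$. Then $Y(y)=Y_k$, the sequence $Y_i$ is increasing, and
\[
\rho(y)=\prod_{i=1}^k|F_\delta'(z_i)|\frac{Y_{i-1}}{Y_i},
\]
where each factor is at most $1$. We fix a small $\tau>0$ at the end of the proof, and take $j_0$ large in terms of $\tau$ and $M$. Until then, constants depend only on $M$.

\emph{Horizontal position.} Let $O_i=\max_{l\le i}|y_1+\dots+y_l|$. We claim that
\begin{equation}\label{eq:horizontal}
|\re Z_i|\le A+2\eps O_i\qquad\text{whenever }\eps O_i\le1/(2\delta).
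\end{equation}
We use induction on $i$, and by symmetry we need only bound $\re Z_i$ from above. Suppose $\re Z_i>R_\delta+1$, and let $l<i$ be the last index with $\re Z_l\le R_\delta+1$. Then $\re Z_{l+1}\le A$ by Lemma~\ref{lem:one}(a). For $l+1<n\le i$ we have $\re z_n\ge R_\delta$, and the induction hypothesis gives $\re z_n\le\pi/(2\delta)-R_\delta$. So $\re Z_n\le\re Z_{n-1}+\eps y_n$ by Lemma~\ref{lem:one}(b). Summing over $n$ proves the claim.

Put $\bar\omega_j=\sum_{l\le j}2^{(l-j)/2}\omega_l$. Then $O_i\le2^{j/2}\bar\omega_j$ for $i\in\mathcal B_j$, and $\sum_j\bar\omega_j\le4\Omega(y)$. Call the scale $j<J$ \emph{calm} if $j\ge j_0$ and $\eps\bar\omega_j\le\tau^2/4$. At most $j_0+16\eps\Omega(y)/\tau^2$ scales are not calm. On a calm scale $\eps O_i\le\sqrt m\le1/(2\delta)$, so \eqref{eq:horizontal} gives
\begin{equation}\label{eq:calm}
|\re z_i-t|\le\tau^22^{j/2}\qquad\text{for }i\in\mathcal B_j\text{ and }|t|\le R_\delta.
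\end{equation}

\emph{Scales on which the point is low.} On a calm scale, call $i\in\mathcal B_j$ \emph{low} if $Y_{i-1}<\tau2^{j/2}$. For such $i$, \eqref{eq:rep}, \eqref{eq:cot} and \eqref{eq:calm} give
\[
\frac{Y_i}{Y_{i-1}}\ge1+\frac{b_\delta}{3\tau^22^j}.
\]
A calm scale with at least $\tau2^j$ low indices therefore increases $\log Y_i$ by at least $1/(A\tau)$. By \eqref{eq:height} the total increase is at most $A(J+1)$, so there are at most $A\tau(J+1)$ such scales. Call the remaining calm scales \emph{good}.

\emph{Good scales.} By Lemma~\ref{lem:one}(a) and $\delta Y_i=o(1)$, we have $Y_i^2-Y_{i-1}^2\le2b(1+\tau/2)$ once $Y_{i-1}$ exceeds a constant depending on $\tau$ and $M$. Hence $Y_i^2\le2b(1+\tau)i$ for $2^{j_0}\le i\le k$.

Let $j$ be good and let $i\in\mathcal B_j$ not be low. Then $Y_{i-1}\ge1/\tau$, and for $|t|\le R_\delta$ we have $|\re z_i-t|\le\tau Y_{i-1}$ and $\delta|z_i-t|\le\tau$. By \eqref{eq:rep},
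\[
\log\frac{Y_i}{Y_{i-1}}=\frac{b}{Y_{i-1}^2}(1+O(\tau)),\qquad-\log|F_\delta'(z_i)|=\frac b{Y_{i-1}^2}(1+O(\tau)).
\]
Both quantities are at least $(1-A\tau)/(2i)$. The sum of $1/i$ over the indices in $\mathcal B_j$ which are not low is at least $\log2-\tau$. So each good scale multiplies the height by at least $2^{(1-A\tau)/2}$, and contributes a factor at most $2^{-(1-A\tau)}$ to $\rho(y)$.

There are at least $J-A\tau(J+1)-j_0-16\eps\Omega(y)/\tau^2$ good scales. Choosing $\tau$ small in terms of $M$ and $\chi$ completes the proof.
\end{proof}

\section{The newest tips}\label{sec:tips}

\subsection{One step of the restricted process}

Let $s=\sigma/(2\delta)$. By \eqref{eq:gamma} we have $\gamma>1/2$, so $s\le C\delta^{2\gamma-1}\le D$. Write $\zeta(u)=F_\delta(\eps u+is)$. By \eqref{eq:Phi}, if the rescaled steps of ALE$(0,\eta)$ so far form the word $x$, then the next one has density proportional to
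\begin{equation}\label{eq:weight}
W_x(u)=|F_\delta'(\eps u+is)|^{-\eta}\,|\Psi_x'(\zeta(u))|^{-\eta},\qquad|\eps u|\le\pi/(2\delta).
\end{equation}
Let $I_j=\{u:|\eps u-e_j|\le D\}$ and $I=I_{-1}\cup I_0\cup I_1\subset[-2,2]$. The next rescaled step of the restricted process has the law $q_x$ on $I$ with density proportional to $W_x$, or equivalently to
\[
|F_\delta'(\eps u+is)|^{-\eta}e^{-\eta L_x(\zeta(u))}.
\]
By \eqref{eq:local} and condition (ii), $\zeta(u)=F(j\eps)+o(1)$ on $I_j$, and
\begin{equation}\label{eq:mass}
\int_{I_j}|F_\delta'(\eps u+is)|^{-\eta}\dd u=\frac{1+o(1)}{\eps\,\nu_j^{\eta}}\int_{-D}^D(t^2+s^2)^{-a\eta/2}\dd t.
\end{equation}
In particular $|\zeta(u)-p|\le2M\eps$ on $I$. So \eqref{eq:inf0} shows that, for every word $x$,
\begin{equation}\label{eq:odds}
e^{-A\eps\eta}r^{-\eta}\le\frac{q_x(I_{\pm1})}{q_x(I_0)}\le e^{A\eps\eta}r^{-\eta}\le e^{-\eta/(4M)}.
\end{equation}

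Increasing $\eta$ magnifies the effect of the history on the odds in \eqref{eq:odds}, but it also makes the outer tips less likely to be chosen. The second effect dominates, so the constants below do not depend on $\eta$. This is the purpose of the middle tip.

\begin{lemma}\label{lem:step}
Let $x,x',u,u',y$ be as in Lemma~\ref{lem:influence}. For bounded measurable $H\colon I\to\R$, write $\osc H=\sup H-\inf H$. Then
\begin{align}
\left|\int H\dd(q_{xy}-q_{x'y})\right|&\le A\eps\,\rho(y)\osc H,\label{eq:step1}\\
\left|\int H\dd(q_{xuy}-q_{xu'y})\right|&\le A\eps^2|u-u'|\,\frac{\rho(y)}{Y(y)}\osc H.\label{eq:step2}
\end{align}
\end{lemma}

\begin{proof}
Let $L$ and $\widetilde L$ be the functions attached to the two words being compared, evaluated at $\zeta(\cdot)$. For $t\in[0,1]$ let $q^t$ be the law on $I$ obtained from $(1-t)L+t\widetilde L$. Then
\[
\left|\frac{\mathrm d}{\mathrm dt}\int H\dd q^t\right|=\eta\,\big|\mathrm{Cov}_{q^t}(H,L-\widetilde L)\big|\le\eta\osc H\int|L-\widetilde L|\dd q^t.
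\]
The bound \eqref{eq:odds} also holds for $q^t$. Since $\zeta-p=o(1)$ on $I_0$, we obtain
\[
\eta\int|\zeta-p|\dd q^t\le o(1)+4M\eps\,\eta e^{-\eta/(4M)}\le A\eps.
\]
Now apply \eqref{eq:inf1} or \eqref{eq:inf2} and integrate over $t$.
\end{proof}

\subsection{Decay of the bias}

Let $\PP_x$ be the law of the letters $u_1,u_2,\dots$ which the restricted process appends to the word $x$. Write $y^k=u_1\cdots u_k$ and $S_k=u_1+\dots+u_k$, and let
\[
U_l(x)=\E_xS_l,\qquad V_l(x)=\E_xS_l^2.
\]
For the empty word, reflection symmetry gives $U_l(\varnothing)=0$.

We compare two histories by exchanging their transition laws one step at a time. Fix $l$, words $x,x'$, and a continuous function $\phi$. Let $H_k(u)$ be the expectation of $\phi(S_l)$ under $\PP_{x'}$, given that the first $k+1$ appended letters are $y^ku$. Then
\begin{equation}\label{eq:swap}
\E_x\phi(S_l)-\E_{x'}\phi(S_l)=\sum_{k=0}^{l-1}\E_x\int H_k\dd(q_{xy^k}-q_{x'y^k}).
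\end{equation}
To see this, consider the process which uses the history $x$ for its first $k$ steps and $x'$ afterwards. The $k$th summand is the change in the expectation of $\phi(S_l)$ when $k$ is increased by one.

The next proof is in the spirit of Dobrushin's condition \cite{Dob} that the total influence of one variable on the others be small. Here the influences are random, and their size is controlled by the estimate we are trying to prove, so we use induction on the time horizon.

\begin{proposition}\label{prop:bias}
For $0\le l\le m$, all words $x$ and all letters $u,u'$,
\begin{equation}\label{eq:U}
|U_l(xu)-U_l(xu')|\le\eps|u-u'|,\qquad|U_l(x)|\le l^{1/5}.
\end{equation}
Moreover, for $1\le l\le m$ and with norms taken in $L^2(\PP_x)$,
\begin{gather}
\E_x\exp\Big(2l^{-1/2}\max_{k\le l}|S_k|\Big)\le A,\qquad\E_xe^{\Omega(y^l)}\le(1+l)^A,\label{eq:exp}\\
\|\rho(y^l)\|_2\le A(1+l)^{-4/5},\qquad\|\rho(y^l)/Y(y^l)\|_2\le A(1+l)^{-6/5}.\label{eq:L2}
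\end{gather}
\end{proposition}

\begin{proof}
Both \eqref{eq:U} and \eqref{eq:L2} are trivial for $l=0$.

Suppose first that \eqref{eq:U} holds for all indices up to $l\ge1$. We deduce \eqref{eq:exp} and \eqref{eq:L2} for $l$, with constants independent of $l$. Consider the martingale
\begin{equation}\label{eq:Q}
Q_k=\E_x[S_l\mid y^k]=S_k+U_{l-k}(xy^k),\qquad0\le k\le l.
\end{equation}
Given $y^k$, the variable $Q_{k+1}$ is a $2$-Lipschitz function of $u_{k+1}\in[-2,2]$, so $|Q_{k+1}-Q_k|\le8$. The maximal Azuma--Hoeffding inequality gives
\[
\PP_x\Big[\max_{k\le l}|Q_k-Q_0|\ge t\sqrt l\Big]\le2e^{-t^2/128}.
\]
Since $|S_k|\le|Q_k-Q_0|+2l^{1/5}$, the first bound in \eqref{eq:exp} holds with an absolute constant $A_0$. The same is true for every smaller index.

The blocks $\mathcal B_j$ of $y^l$ occupy disjoint intervals of time. Given the letters which precede the $j$th block, $e^{\omega_j}$ has conditional expectation at most $A_0$. Conditioning successively gives $\E_xe^{\Omega(y^l)}\le A_0^J$, which is the second bound in \eqref{eq:exp}. By Jensen's inequality, $\E_xe^{t\Omega(y^l)}\le(1+l)^{At}$ for $t\in[0,1]$. For small $\eps$, Proposition~\ref{prop:contraction} therefore gives
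\[
\|\rho(y^l)\|_2\le A(1+l)^{-1+\chi+1/10},\qquad\|\rho(y^l)/Y(y^l)\|_2\le A(1+l)^{-3/2+2\chi+1/10}.
\]
As $\chi\le1/20$, this proves \eqref{eq:L2}.

Now suppose that \eqref{eq:U}, and hence \eqref{eq:L2}, holds for all indices less than $l$. Apply \eqref{eq:swap} with $\phi(t)=t$. Then $H_k(u)=S_k+u+U_{l-k-1}(x'y^ku)$, so $\osc H_k\le8$. For the pair of histories $xu,xu'$ we use \eqref{eq:step2}, and for the pair $x,\varnothing$ we use \eqref{eq:step1}. This gives
\begin{align*}
|U_l(xu)-U_l(xu')|&\le A\eps^2|u-u'|\sum_{k<l}(1+k)^{-6/5}\le A\eps^2|u-u'|,\\
|U_l(x)|&\le A\eps\sum_{k<l}(1+k)^{-4/5}\le A\eps\,l^{1/5}.
\end{align*}
The constants do not depend on $l$. For $\eps\le1/A$ we recover \eqref{eq:U}, and the induction is complete.
\end{proof}

\subsection{The diffusivity}

\begin{proposition}\label{prop:variance}
There is a continuous function $v\colon(1/a,\infty)\to(0,16]$, depending only on $P$, such that
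\[
\sup_x\left|\frac{V_m(x)}m-v(\eta)\right|\to0\quad\text{as }\delta\to0,\qquad\text{and}\qquad\left|\log\frac{(2+r^\eta)\,v(\eta)}2\right|\le A\eps\eta.
\]
\end{proposition}

\begin{proof}
\emph{Dependence on the history.} Fix $1\le l\le m$, and let $\Gamma\le4l^2$ be the supremum of $|V_n(xu)-V_n(xu')|$ over $n\le l$, words $x$ and letters $u,u'$. Apply \eqref{eq:swap} with $\phi(t)=t^2$ and horizon $n\le l$. Then
\[
H_k(u)=(S_k+u)^2+2(S_k+u)\,U_{n-k-1}(x'y^ku)+V_{n-k-1}(x'y^ku).
\]
By \eqref{eq:U} we have $\osc H_k\le A(|S_k|+l^{1/5})+\Gamma$, and by \eqref{eq:exp} we have $\|S_k\|_2\le A\sqrt k$. So \eqref{eq:step2}, \eqref{eq:L2} and the Cauchy--Schwarz inequality give
\[
\Gamma\le A\eps^2\sum_{k<l}(1+k)^{-6/5}\big(k^{1/2}+l^{1/5}+\Gamma\big)\le A\eps^2(l^{3/10}+\Gamma).
\]
Thus $\Gamma\le l^{3/10}$ for small $\eps$. Using \eqref{eq:step1} in place of \eqref{eq:step2}, we find for any two words that
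\begin{equation}\label{eq:V}
|V_l(x)-V_l(x')|\le A\sum_{k<l}(1+k)^{-4/5}\big(k^{1/2}+l^{3/10}\big)\le Al^{7/10}.
\end{equation}

\emph{Convergence.} Put $v_l^\delta=V_l(\varnothing)/l$. We have
\[
V_{2l}(\varnothing)=V_l(\varnothing)+2\,\E_\varnothing[S_lU_l(y^l)]+\E_\varnothing V_l(y^l).
\]
By \eqref{eq:U}, \eqref{eq:exp} and \eqref{eq:V}, it follows that
\begin{equation}\label{eq:dyadic}
|v_{2l}^\delta-v_l^\delta|\le Al^{-3/10}\qquad\text{for }l\le m.
\end{equation}

Now fix $l$ and let $\delta\to0$. By \eqref{eq:local} and \eqref{eq:mass}, the law of $y^l$ under $\PP_\varnothing$ converges to that of a process with letters in $\{-1,0,1\}$. In this process a word $x$ is followed by $j$ with probability proportional to
\[
\big(\nu_j\,|(G_x^0)'(F(j\eps))|\big)^{-\eta},
\]
where $G_x^0$ is defined like $G_x$ with $F$ in place of $F_\delta$. So $v_l^\delta$ converges to a limit $v_l(\eta)$ which is continuous in $\eta$.

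The constant in \eqref{eq:dyadic} does not depend on $\eta$. Hence $v_{2^n}(\eta)$ converges uniformly, as $n\to\infty$, to a continuous function $v(\eta)$. Summing \eqref{eq:dyadic} also gives $|v_m^\delta-v_{2^n}^\delta|\le A2^{-3n/10}$ for $2^n\le m$. Letting $\delta\to0$ and then $n\to\infty$, we get $v_m^\delta\to v(\eta)$. Together with \eqref{eq:V}, this proves the first assertion.

\emph{The value of the limit.} For $x=\varnothing$, the martingale \eqref{eq:Q} runs from $0$ to $S_l$. So $V_l(\varnothing)$ is the sum of the expected conditional variances of its increments. By \eqref{eq:U}, the map $u\mapsto u+U_{l-k-1}(y^ku)$ changes distances by a factor in $[1-\eps,1+\eps]$. The conditional variance of $Q_{k+1}$ therefore lies between $(1-\eps)^2$ and $(1+\eps)^2$ times the variance of $q_{y^k}$. The latter is at most $4$, so $v\le16$. Also, uniformly in $x$,
\[
\mathrm{Var}(q_x)=\sum_{i<j}(i-j)^2q_x(I_i)\,q_x(I_j)+o(1).
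\]
By \eqref{eq:odds}, the three masses $q_x(I_j)$ are within a factor $e^{A\eps\eta}$ of $(1,r^\eta,1)/(2+r^\eta)$. This distribution on $\{-1,0,1\}$ has variance $2/(2+r^\eta)$, and the second assertion follows.
\end{proof}

\section{The density away from the newest tips}\label{sec:away}

To compare ALE$(0,\eta)$ with the restricted process, we bound the second factor in \eqref{eq:weight} from above everywhere, and from below at the newest tips.

\subsection{The rest of the boundary}

The next lemma is where we use the fact that old tips are covered.

\begin{lemma}\label{lem:lower}
For every word $x$ of length $n\le N$ and every $\zeta\in F_\delta(\HH)$,
\[
|\Psi_x'(\zeta)|\ge|G_x'(\zeta)|\ge C^{-1}(1+n)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $|\Psi_x'|=e^{2\delta\im G_x}|G_x'|$. For the second we use the classical estimate
\begin{equation}\label{eq:pick}
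|G_x'(z)|\ge\frac{\tanh(\delta\im z)}{\tanh(\delta\im G_x(z))}\ge\frac{\im z}{\im G_x(z)},\qquad z\in\HH.
\end{equation}
To verify it, let $g$ be the univalent self-map of the unit disc with $g(e^{2i\delta z})=e^{2i\delta G_x(z)}$ and $g(0)=0$. Fix $w=e^{2i\delta z}$, and let $\psi=g/(1+e^{-i\arg g(w)}g)^2$, the composition of $g$ with a rotated Koebe function. The distortion theorem gives
\[
\frac{1-|w|}{1+|w|}\le\left|\frac{w\psi'(w)}{\psi(w)}\right|=|G_x'(z)|\,\frac{1-|g(w)|}{1+|g(w)|}.
\]
This is the first inequality in \eqref{eq:pick}. The second follows from the concavity of $\tanh$.

We now use induction on $n$, the case $n=0$ being trivial. For a letter $u$, put $z=\zeta+\eps u$, so that
\[
G_{xu}'(\zeta)=G_x'(F_\delta(z))\,F_\delta'(z).
\]
If $\im F_\delta(z)<d$, then $|F_\delta'(z)|\ge1$ by Lemma~\ref{lem:one}(d) and periodicity. The bound for $xu$ then follows from the bound for $x$, with the same constant.

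Suppose instead that $\im F_\delta(z)\ge d$. By condition (i), $F_\delta(\HH)$ contains no point within $1/(2M)$ of $(\pi/\delta)\Z$. As $\eps$ is small, $z$ is at distance at least $1/(4M)$ from each set $e_j+(\pi/\delta)\Z$. Lemma~\ref{lem:one}(c), \eqref{eq:pick} and \eqref{eq:height} now give
\[
|G_{xu}'(\zeta)|\ge\frac d{4M}\cdot\frac d{d+A(\sqrt n+\delta n)}.
\]
Since $\delta n\le C\sqrt n$ for $n\le N$, this is a bound of the required form. It does not use the induction hypothesis, so one constant serves for all $n$.
\end{proof}

\subsection{The normalising factor}

\begin{lemma}\label{lem:upper}
For each $n\le N$, with $\PP_\varnothing$-probability at least $1-\delta^3$, the word $x=y^n$ satisfies
\[
|\Psi_x'(p)|\le C\delta^{-4\chi}(1+n)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $y$ consist of the last $k=\min(n,m)$ letters of $x$. By \eqref{eq:exp} and Markov's inequality, $\Omega(y)\le A\log(1/\delta)$ with probability at least $1-\delta^3$. On this event, for small $\eps$, Proposition~\ref{prop:contraction} gives
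\[
\rho(x)\le\rho(y)\le A\delta^{-\chi}(1+k)^{-1+\chi}\le C\delta^{-4\chi}(1+n)^{-1}.
\]
Here we used $(1+k)^\chi\le C\delta^{-2\chi}$ and $1+n\le C\delta^{-\chi}(1+k)$. Finally,
\[
|\Psi_x'(p)|=e^{2\delta Y(x)}\rho(x)Y(x)/\im p,
\]
and $Y(x)\le C(1+n)^{1/2}\le C/\delta$ by \eqref{eq:height}.
\end{proof}

Let $\ell(x)=\int_{u\notin I}W_x(u)\dd u\big/\int W_x(u)\dd u$. This is the probability that ALE$(0,\eta)$, with history $x$, next takes a step outside $I$.

\begin{corollary}\label{cor:leak}
For $n\le N$ we have $\E_\varnothing\,\ell(y^n)\le\delta^3+C\delta^{-1-4\chi\eta}s^{a\eta-1}$.
\end{corollary}

\begin{proof}
Let $x=y^n$. By Lemma~\ref{lem:one}(c), Lemma~\ref{lem:lower} and $a\eta>1$,
\[
\int_{u\notin I}W_x(u)\dd u\le C(1+n)^{\eta/2}(D^{1-a\eta}+\delta^{-1})\le C(1+n)^{\eta/2}\delta^{-1}.
\]
On the event in Lemma~\ref{lem:upper}, \eqref{eq:inf0}, \eqref{eq:mass} and $s\le D$ give
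\[
\int_{I_0}W_x(u)\dd u\ge C^{-1}(1+n)^{\eta/2}\delta^{4\chi\eta}s^{1-a\eta}.
\]
Divide the first bound by the second, and use $\ell\le1$ on the complementary event.
\end{proof}

\section{Proof of main results}\label{sec:proof}

Define
\[
\kappa(\eta)=2\eps^2v(\eta)/b.
\]
By Proposition~\ref{prop:variance} this function is continuous and satisfies \eqref{eq:kappa}. For small $\eps$ we have $\kappa\le32M^2\eps^2<4$, and also $A\eps<\log(1+1/M)\le\log r$, so $\kappa(\eta)\to0$ as $\eta\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:steps}]
Couple the two processes one step at a time. As long as they have the same history $x$, they can be made to differ at the next step with probability $\ell(x)$. By Corollary~\ref{cor:leak}, the probability that they differ within $N\le C\delta^{-2}$ steps is at most
\[
\sum_{n<N}\E_\varnothing\,\ell(y^n)\le C\delta+C\delta^{(2\gamma-1)(a\eta-1)-3-4\chi\eta}.
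\]
This tends to $0$ by \eqref{eq:gamma}, which proves (a).

Given the history $x$, the increments $\theta_{n+k}-\theta_n$ of the restricted process are distributed as $-2\delta\eps S_k$ under $\PP_x$. The three estimates in (b) follow from \eqref{eq:U}, Proposition~\ref{prop:variance} and \eqref{eq:exp} respectively, since $4\delta^2\eps^2v(\eta)/\cc\to\kappa(\eta)$.
\end{proof}

As in \cite{Higgs}, we pass to the limit with a theorem of McLeish, although we apply it to blocks of steps.

\begin{theorem}[{\cite[Corollary 3.8]{McL}}]\label{thm:mcleish}
For each $n$, let $(X_{n,i})_{i\ge1}$ be square-integrable random variables, and let $k_n\colon[0,T]\to\{0,1,\dots\}$ be non-decreasing and right-continuous with $k_n(0)=0$. Write $\E_{i-1}$ for expectation given $X_{n,1},\dots,X_{n,i-1}$. Suppose that for all $t\in[0,T]$ and $\epsilon'>0$,
\[
\sum_{i\le k_n(t)}\E_{i-1}\big[X_{n,i}^21_{\{|X_{n,i}|>\epsilon'\}}\big]\to0,\qquad
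\sum_{i\le k_n(t)}\E_{i-1}X_{n,i}^2\to t,\qquad
\sum_{i\le k_n(t)}|\E_{i-1}X_{n,i}|\to0
\]
in probability. Then $\sum_{i\le k_n(\cdot)}X_{n,i}$ converges in distribution in $D[0,T]$ to a standard Brownian motion.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:driver}]
By Theorem~\ref{thm:steps}(a) we may work with the restricted process. Along any sequence $\cc\to0$, take
\[
X_i=\kappa(\eta)^{-1/2}\big(\theta_{im+1}-\theta_{(i-1)m+1}\big),\qquad k(t)=\lfloor t/(\cc m)\rfloor,
\]
and note that $\cc m\to0$. We check the hypotheses of Theorem~\ref{thm:mcleish} using Theorem~\ref{thm:steps}(b). The conditional fourth moments sum to $O(\cc m)$, which gives the first. The conditional second moments sum to $t+o(1)$, which is the second. The sum in the third is at most
\[
C(\cc m)^{-1}\delta m^{1/5}\le C\delta^{-1+\frac45(2-\chi)}\to0.
\]
So $(\theta_{k(t)m+1})_{t\le T}$ converges in distribution to $\sqrt{\kappa(\eta)}B$. Finally, summing the fourth-moment bound over the blocks gives
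\[
\E\sup_{t\le T}|\xi_t^\cc-\theta_{k(t)m+1}|^4=O(\cc m)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any sequence $\cc\to0$. By Proposition~\ref{prop:driver} and the Skorokhod representation theorem, we may assume that $\xi^\cc$ converges almost surely to $\xi=\sqrt{\kappa(\eta)}B$. The convergence is uniform because $\xi$ is continuous.

Fix $r_0>1$. In the original coordinate, \eqref{eq:rep} shows that
\[
\log\frac{f(w)}w=2\delta^2\int\frac{w+e^{-2i\delta t}}{w-e^{-2i\delta t}}\,\mu(\mathrm dt)=\cc\,\frac{w+1}{w-1}+O(\cc\delta),
\]
uniformly for $|w|\ge r_0$. For such $w$, set $w^{(0)}=w$ and $w^{(k+1)}=f_{N-k}(w^{(k)})$, so that $w^{(N)}=\Phi_N(w)$. The moduli of these points increase, and so
\[
\log w^{(k+1)}-\log w^{(k)}=\cc\,\frac{w^{(k)}+e^{i\theta_{N-k}}}{w^{(k)}-e^{i\theta_{N-k}}}+O(\cc\delta).
\]
This is an Euler scheme for \eqref{eq:loewner} with step $\cc$, and $\theta_{N-k}=\xi_{T-k\cc}+o(1)$ uniformly in $k$. On $|w|\ge r_0$ the right side of \eqref{eq:loewner} is bounded, and is Lipschitz in $\log w$ and in the angle. Gr\"onwall's inequality gives $\log(\Phi_N/\varphi_T)\to0$ uniformly on $|w|\ge r_0$. This is convergence in the Carath\'eodory topology.

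Let $K$ be the limiting hull. By the kernel theorem \cite[Section 1.4]{Pom}, each compact subset of $\varphi_T(\Delta)$ in the Riemann sphere is eventually disjoint from $K_N$. So $K_N$ eventually lies in any given neighbourhood of $K$. By the same theorem, each point of $\partial K$ is a limit of points of $K_N$. Since $\kappa(\eta)<4$, each point of $K$ lies either in $\partial K$ or in the closed unit disc, which is contained in $K_N$. As $K$ is compact, $K_N\to K$ in the Hausdorff metric.
\end{proof}

\section{Particle shapes}\label{sec:shapes}

It remains to construct tridents with $M$ fixed and $\eps$ arbitrarily small. Our first family is a half-ellipse carrying three short prongs.

\begin{proposition}\label{prop:prongs}
Fix $t\in(0,1)$, and let
\[
E(z)=(1-t)z+t\sqrt{z^2-1},\qquad\Lambda(z)=\big(z^4-2z^2+\tfrac12\big)^{1/4},
\]
with the branches on $\HH$ which are asymptotic to $z$. There is $M=M(t)$ such that, for all small $\eps$, the map $F(z)=E(\eps\Lambda(z/\eps))$ defines a $(1,M,\eps)$-trident with $b=(t+\eps^2)/2$ and $r=2+O(\eps)$.
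\end{proposition}

\begin{proof}
The map $E$ sends $\HH$ conformally onto the complement in $\HH$ of a half-ellipse with semi-axes $1-t$ and $t$. Since $\re(z/\sqrt{z^2-1})\ge0$, we have $|E'|\ge1-t$. Also $|E'|\to\infty$ at $\pm1$, and $E$ is analytic at $0$.

The quartic defining $\Lambda$ has four simple real roots, which are separated by its critical points $-1,0,1$. Along the real axis, $\arg\Lambda$ jumps by $\pi/4$ at each root. So $\Lambda$ is the Schwarz--Christoffel map onto $\HH$ minus three segments from $0$, in the directions $\pi/4$, $\pi/2$ and $3\pi/4$. Their lengths are $|\Lambda(j)|=2^{-1/4}$ for $j=-1,0,1$, and
\[
\Lambda'(z)=(z^3-z)/\Lambda(z)^3.
\]
Thus $\Lambda'$ has simple zeros at $-1,0,1$, is bounded away from zero outside any neighbourhood of them, and satisfies $|\Lambda''(\pm1)|=2|\Lambda''(0)|$.

Condition (i) holds with $R$ determined by $\eps\Lambda(R/\eps)=1$. Condition (ii) follows from the chain rule, with
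\[
\nu_j=\eps^{-1}|\Lambda''(j)|\,|E'(\eps\Lambda(j))|.
\]
Since $E$ is analytic at $0$ and $E'(0)\ne0$, we get $r=2+O(\eps)$ and $|F(\pm\eps)-F(0)|=O(\eps)$. This gives (iii). The value of $b$ comes from the expansions at infinity.
\end{proof}

\begin{proposition}\label{prop:pentagon}
Fix $a\in(0,1/3)$. There is $M=M(a)$ such that, for all small $\eps$, the map determined by
\[
F'(z)=(z+\eps)^az^a(z-\eps)^a(z+1)^{-3a/2}(z-1)^{-3a/2},\qquad F(z)-z\to0\text{ as }z\to\infty,
\]
defines an $(a,M,\eps)$-trident which is a convex pentagon.
\end{proposition}

\begin{proof}
Near infinity $F'(z)=1+a(\frac32-\eps^2)z^{-2}+O(z^{-4})$, with real coefficients. So $F$ is well defined, and is real on $\R\setminus(-1,1)$. On the six intervals of $\R\setminus\{-1,-\eps,0,\eps,1\}$, from left to right, $\arg F'$ takes the values
\[
0,\quad\tfrac32a\pi,\quad\tfrac12a\pi,\quad-\tfrac12a\pi,\quad-\tfrac32a\pi,\quad0.
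\]
By the maximum principle $\re F'>0$, so $F$ is injective on $\HH$. The same list shows that $P$ is a convex pentagon with its base on $\R$. As $\eps\to0$ it converges to a non-degenerate isosceles triangle, so (i) holds with $R=1$ and a fixed $M$. Condition (ii) holds with $\nu_0=\eps^{2a}$ and $\nu_1=(2\eps^2)^a(1-\eps^2)^{-3a/2}$. Hence $r\ge2^a$. Since $|F(\pm\eps)-F(0)|=O(\eps^{1+3a})$, (iii) holds as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (a), take $\chi=1/20$ and a shape from Proposition~\ref{prop:prongs} with $\eps\le\eps_0$. For each $\eta>1$, condition \eqref{eq:gamma} holds for large $\gamma$, so Theorem~\ref{thm:main} applies. The dimension of the limit was recalled in Section~\ref{sec:sle}. The function $\kappa$ is positive and continuous and tends to $0$, so it takes every sufficiently small positive value. If $t$ is close to $1$ and $\eps$ is then chosen small, the shape is close to $(0,i]$.

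For (b), let $a=1/4$ and choose $\chi\le1/20$ with $0<4\chi<a(2\gamma-1)$. Take a pentagon from Proposition~\ref{prop:pentagon} with $\eps\le\eps_0$. Then \eqref{eq:gamma} holds for all sufficiently large $\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bef} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008), 1421--1452.

\bibitem{CM} L.~Carleson and N.~Makarov. Laplacian path models. \emph{J. Anal. Math.} 87 (2002), 103--150.

\bibitem{Dob} R.~L. Dobrushin. The description of a random field by means of conditional probabilities and conditions of its regularity. \emph{Theory Probab. Appl.} 13 (1968), 197--224.

\bibitem{Has1} M.~B. Hastings. Fractal to nonfractal phase transition in the dielectric breakdown model. \emph{Phys. Rev. Lett.} 87 (2001), 175502.

\bibitem{Has2} M.~B. Hastings. Exact multifractal spectra for arbitrary Laplacian random walks. \emph{Phys. Rev. Lett.} 88 (2002), 055506.

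\bibitem{HL} M.~B. Hastings and L.~S. Levitov. Laplacian growth as one-dimensional turbulence. \emph{Physica D} 116 (1998), 244--252.

\bibitem{Higgs} F.~Higgs. SLE scaling limits for a Laplacian growth model. arXiv:2003.13632.

\bibitem{Higgs2} F.~Higgs. Tip growth in a strongly concentrated aggregation model follows local geodesics. arXiv:2304.04417.

\bibitem{JST} F.~Johansson Viklund, A.~Sola and A.~Turner. Small particle limits in a regularized Laplacian random growth model. \emph{Comm. Math. Phys.} 334 (2015), 331--366.

\bibitem{Law} G.~F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem{LawLRW} G.~F. Lawler. The Laplacian-$b$ random walk and the Schramm--Loewner evolution. \emph{Illinois J. Math.} 50 (2006), 701--746.

\bibitem{LEP} J.~W. Lyklema, C.~Evertsz and L.~Pietronero. The Laplacian random walk. \emph{Europhys. Lett.} 2 (1986), 77.

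\bibitem{MJB} J.~Mathiesen, M.~H. Jensen and J.~{\O}.~H. Bakke. Dimensions, maximal growth sites and optimization in the dielectric breakdown model. arXiv:0712.1739.

\bibitem{McL} D.~L. McLeish. Dependent central limit theorems and invariance principles. \emph{Ann. Probab.} 2 (1974), 620--628.

\bibitem{NPW} L.~Niemeyer, L.~Pietronero and H.~J. Wiesmann. Fractal dimension of dielectric breakdown. \emph{Phys. Rev. Lett.} 52 (1984), 1033--1036.

\bibitem{NST1} J.~Norris, V.~Silvestri and A.~Turner. Scaling limits for planar aggregation with subcritical fluctuations. arXiv:1902.01376.

\bibitem{NST2} J.~Norris, V.~Silvestri and A.~Turner. Stability of regularized Hastings--Levitov aggregation in the subcritical regime. arXiv:2105.09185.

\bibitem{Pom} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.

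\bibitem{San} A.~S\'anchez, F.~Guinea, L.~M. Sander, V.~Hakim and E.~Louis. Growth and forms of Laplacian aggregates. \emph{Phys. Rev. E} 48 (1993), 1296.

\bibitem{STV} A.~Sola, A.~Turner and F.~Viklund. One-dimensional scaling limits in a planar Laplacian random growth model. \emph{Comm. Math. Phys.} 371 (2019), 285--329.

\bibitem{WS} T.~A. Witten and L.~M. Sander. Diffusion-limited aggregation, a kinetic critical phenomenon. \emph{Phys. Rev. Lett.} 47 (1981), 1400--1403.

\end{thebibliography}

\end{document}
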